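\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\cP}{\mathscr P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\sa}{_{\mathrm{sa}}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Com}{\operatorname{Com}}

\begin{document}

\title[A Wigner-type theorem for the commutativity relation]
{A Wigner-type theorem for the commutativity relation on prime
$C^*$-algebras and Hilbert modules}
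\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be prime $C^*$-algebras, $A\not\cong M_2(\C)$. It is shown that a function from the self-adjoint part of $A$ onto that of $B$ which preserves commutativity in both directions agrees with a unique *-isomorphism or *-antiisomorphism of the unitizations, up to replacing elements by others with the same commutant. No linearity, continuity, separability or supply of projections is assumed. In particular, every simple $C^*$-algebra and every factor is determined, up to isomorphism or antiisomorphism, by the bare relation $ab=ba$. A unitary-antiunitary theorem for Hilbert modules over simple $C^*$-algebras follows.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

By Wigner's theorem, a bijection of the rays of a Hilbert space which keeps all transition probabilities comes from a unitary or an antiunitary operator. Moln\'ar \cite{Mol} carried this over to Hilbert modules over matrix algebras. He passed from vectors to the operator algebra of the module, where a Gleason-type theorem produces a Jordan homomorphism. Baki\'c and Gulja\v s \cite{BG1,BG2} went on to coefficient algebras which contain the compact operators. All the algebras in these papers are prime and have minimal projections.

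The question behind such results is how little a transformation has to preserve in order to be a symmetry of the whole algebra of observables. Uhlhorn \cite{Uhl} showed that orthogonality of rays suffices. Dye \cite{Dye} proved the corresponding result for projections in von Neumann algebras, and Hamhalter \cite{Ham2} for $AW^*$-algebras; a version for closed projections of $C^*$-algebras is due to Ding and Ng \cite{DN}. The ordered set of commutative subalgebras was treated in \cite{DH,Ham1,Ham2}. One may also give up states, projections and functional calculus altogether, and retain only the information about which pairs of observables can be measured together. For $B(H)$, with $H$ separable and of dimension at least three, this was done by Moln\'ar and \v Semrl \cite{MS}. They proved that a bijection of the self-adjoint operators which preserves commutativity in both directions has the form $a\mapsto Uf_a(a)U^*$, where $U$ is unitary or antiunitary and the $f_a$ are bounded Borel functions. For prime algebras, von Neumann algebras and general $C^*$-algebras, the results known to us assume that the map is linear or additive \cite{Bre,BM,AM}.

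In this paper we solve the nonlinear problem for all prime $C^*$-algebras. This class contains the simple $C^*$-algebras, the factors, and all $C^*$-algebras with a faithful irreducible representation. Many of them have no nontrivial projections.

Let us fix the terminology. A nonzero $C^*$-algebra $A$ is \emph{prime} if $aAb=0$ forces $a=0$ or $b=0$. We write $A\sa$ for its self-adjoint part. The algebra $\tilde A$ is $A$ itself if $A$ is unital, and $A+\C1$ otherwise. For $S\subset\tilde A$, the \emph{commutant} $S'$ is the set of elements of $\tilde A$ which commute with $S\cup S^*$.

\begin{theorem}
Let $A$ and $B$ be prime $C^*$-algebras, $A\not\cong M_2(\C)$. Let $\phi:A\sa\to B\sa$ be a surjective function such that
\begin{equation}\label{E:comm}
ab=ba\iff\phi(a)\phi(b)=\phi(b)\phi(a)\qquad(a,b\in A\sa).
\end{equation}
Then there is a unique map $J:\tilde A\to\tilde B$ which is a *-isomorphism or a *-antiisomorphism and satisfies
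\begin{equation}\label{E:concl}
\{\phi(a)\}'=\{J(a)\}'\qquad(a\in A\sa).
\end{equation}
The same is true if the self-adjoint parts are replaced by the positive cones, by the sets of positive contractions, or by the unitary groups of $\tilde A$ and $\tilde B$.
\end{theorem}

Conversely, \eqref{E:concl} implies \eqref{E:comm}, so the description is complete. The freedom of replacing an element by another one with the same commutant takes the place of Wigner's phase function. For $A=B=B(H)$ with $H$ separable, \eqref{E:concl} gives the theorem of Moln\'ar and \v Semrl.

\begin{corollary}\label{C:simple}
Let $A$ and $B$ be two simple $C^*$-algebras, or two unital prime $C^*$-algebras (for instance, two factors). There is a bijection $A\sa\to B\sa$ with property \eqref{E:comm} if and only if $A$ and $B$ are *-isomorphic or *-antiisomorphic.
\end{corollary}

For a right Hilbert module $\cE$, let $\cB(\cE)$ and $\cK(\cE)$ be the algebras of adjointable and of compact operators, and put $(x\od y)z=x\la y,z\ra$. Call $x,y\in\cE$ \emph{compatible} if $x\od x$ and $y\od y$ commute. In a Hilbert space this means that $x$ and $y$ are parallel or orthogonal.

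\begin{corollary}\label{C:module}
Let $\cE$ and $\cF$ be nonzero Hilbert modules over simple $C^*$-algebras $A$ and $B$, with $\cB(\cE)\not\cong M_2(\C)$. Suppose that
\begin{itemize}
\item[(a)] $\phi:\cB(\cE)\sa\to\cB(\cF)\sa$ is a surjection which preserves commutativity in both directions, or
\item[(b)] $A$ and $B$ are stable, and $T:\cE\to\cF$ is a surjection which preserves compatibility in both directions.
\end{itemize}
Then, possibly after replacing $\cE$ and $A$ by their complex conjugates, there are an $A$--$B$ imprimitivity bimodule $X$ and a unitary $U:\cE\ot_AX\to\cF$ with the following property. In case \textup{(a)}, $\phi(S)$ and $U(S\ot1)U^*$ have the same commutant in $\cB(\cF)$ for every $S$. In case \textup{(b)}, $Tx\od Tx$ and $U((x\od x)\ot1)U^*$ have the same commutant in $\cK(\cF)$ for every $x$.
\end{corollary}

Neither hypothesis of the Theorem can be dropped. In $M_2(\C)$ every permutation of the maximal commutative *-subalgebras is realized by a bijection satisfying \eqref{E:comm}. For primeness, take $A=\ell^\infty(M_3(\C))$ and its subalgebra $B=c_0(M_3(\C))+\C1$. Divide $A\sa$ into classes of elements with equal commutants. Since $(a_n)$ and $(a_n/n+\lam)$, $\lam\in\mathbb R$, lie in the same class, each class meets both $A\sa$ and $B\sa$ in a set of the cardinality of the continuum. So there is a bijection $A\sa\to B\sa$ satisfying \eqref{E:comm}, although $B$ is separable and $A$ is not. We do not attempt to describe the preservers on algebras which are not prime.

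The proof has two parts. In the first we recognize hereditary subalgebras from the commutativity relation alone. This is in the spirit of Rubin's reconstruction of a space from a group of homeomorphisms \cite{Rub}, except that we cannot form products or commutators. We obtain an isomorphism of the ortholattices of annihilators, which were studied by Bice \cite{Bic}. In the second part we show that this isomorphism preserves the angles between annihilators, and deduce that it comes from a linear map. The use of Gleason's theorem follows the plan of \cite{Mol}, but we need it only on $\C^3$. Two further devices are borrowed: excision of pure states \cite{AAP}, and the insertion of a projection isoclinic to two given ones, which is familiar from the Mackey--Gleason problem (see \cite[Section 2]{Ham2}).

\section{Proof}

Besides basic $C^*$-algebra theory \cite{Ped} we use the following results.
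\begin{itemize}
\item \emph{Kadison's transitivity theorem} \cite[2.7.5]{Ped}. In an irreducible representation, any operator agrees on a given finite dimensional subspace with an element of the algebra. This element can be taken self-adjoint if the operator is.
\item \emph{Gleason's theorem} \cite{Gle}. Every orthogonally additive probability measure on the subspaces of $\C^3$ is given by a density matrix.
\item A unital linear order isomorphism between $C^*$-algebras is a Jordan *-isomorphism \cite{Kad}. A Jordan isomorphism onto a prime complex algebra is an isomorphism or an antiisomorphism \cite{Her}.
\end{itemize}

Until the proof of the Theorem, $A$ and $B$ are \emph{unital prime $C^*$-algebras, isomorphic to neither $\C$ nor $M_2(\C)$}. We begin with some notation and four elementary facts.

Let $\Com(A)$ be the set of all commutants $S'$, $S\subset A$. Its members are unital $C^*$-subalgebras, it is closed under intersections, and $C''=C$ for $C\in\Com(A)$. We put $Z(C)=C\cap C'$. An \emph{isomorphism} $\Theta:\Com(A)\to\Com(B)$ is a bijection which preserves inclusion in both directions and satisfies $\Theta(C')=\Theta(C)'$.

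Write $x\perp y$ if $x^*y=0$, and let $L(A)$ be the set of \emph{annihilators}
\[
S^\perp=\{y\in A: s^*y=0\text{ for all }s\in S\}\qquad(S\subset A).
\]
They are closed right ideals. Any intersection of sets $\ker x=\{y\in A:xy=0\}$ is an annihilator. For $N\in L(A)$ put
\[
\her N=N\cap N^*,\qquad C_N=\C1+\her N.
\]
We say that $a\in A\sa$ is \emph{equal to $\lam$ on} a set $X\subset A$, or \emph{constant on} $X$, if $(a-\lam)X=0$.

(F1) Nonzero ideals and hereditary subalgebras of a prime algebra are prime. A prime $C^*$-algebra other than $\C$ is noncommutative and contains two orthogonal nonzero positive elements. If it is not $M_2(\C)$ either, it contains three.

(F2) For every nonzero positive $k$ there are positive contractions $d\in C^*(k)\cap kAk$ and $0\ne k_1\in C^*(k)$ with $dk_1=k_1$.

(F3) If $a\in A\sa$ is not constant on $X$, there are real numbers $t_1\ne t_2$ such that $g(a)X\ne0$ for every continuous $g$ with $g(t_1)\ne0$ or $g(t_2)\ne0$. Indeed, the hull of the closed ideal $\{g:g(a)X=0\}$ has at least two points.

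(F4) If $d\in A\sa$ commutes with $[c,d]$, then $[c,d]=0$. Indeed, $s\mapsto e^{isd}ce^{-isd}$ is then affine and bounded.

\begin{lemma}\label{L:local}
\textup{(i)} Every nonzero right ideal contains a nonzero annihilator of the form $\ker x$ with $x\in A\sa$.

\textup{(ii)} If $x\in A\sa$ and $y^*xy\not\le0$, there are $0\ne w\in yA$ and $\delta>0$ such that $z^*xz\ge\delta z^*z$ for all $z\in wA$.
\end{lemma}

\begin{proof}
(i) If $y\ne0$, apply (F2) to $yy^*$. Then $0\ne\ker(1-d)\subset yA$.

(ii) Choose $\eps>0$ with $b=(y^*xy-\eps)_+\ne0$ and put $w=yb$. For $z=ybc$ we have $z^*xz\ge\eps(bc)^*(bc)\ge\eps\|y\|^{-2}z^*z$. The case $c=1$ shows that $w\ne0$.
\end{proof}

We call $N\in L(A)$ \emph{large} if $\her N$ is noncommutative. By (F1), a nonzero annihilator is either large or of the form $pA$ with a minimal projection $p$.

\begin{lemma}\label{L:CN}
Let $M,N\in L(A)$.

\textup{(i)} A self-adjoint element belongs to $C_N'$ if and only if it is constant on $N$. Hence $C_N'=C_{N^\perp}$ and $C_N\in\Com(A)$.

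\textup{(ii)} If $M$ is large and $C_M\subset C_N$, then $M\subset N$.
\end{lemma}

\begin{proof}
(i) Suppose that $a\in A\sa$ commutes with $\her N$ and is not constant on $N$. By (F3) there are functions $g_1,g_2$ with $g_1g_2=0$ and $h_1,h_2\in\her N$ such that $g_1(a)h_1\ne0\ne h_2g_2(a)$. Since $h_1Ah_2\subset\her N$ commutes with $a$, we get $g_1(a)h_1Ah_2g_2(a)=0$, contrary to primeness. Conversely, for real $\lam$ the equation $(a-\lam)N=0$ means that $a-\lam\in\her N^\perp$, and then $a$ commutes with $\her N$.

(ii) If $\her M\subset\her N$, we are done. Otherwise some $h\in\her M$ equals $\lam+n$ with $\lam\ne0$ and $n\in\her N$. Every $y\in N^\perp$ then satisfies $y=\lam^{-1}hy\in M$, so $\her N^\perp\subset\her M$. The nonzero ideal of $\her M$ generated by the commutators lies in $\her N$, so it annihilates $\her N^\perp$. As $\her M$ is prime, $N^\perp=0$ and $N=A$.
\end{proof}

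The next notion is our substitute for that of an ideal. Let $E\subset C$ be commutants. We say that $E$ is \emph{normal in} $C$ if
\[
Z(F\cap E)\subset Z(F)\qquad\text{for every commutant }F\subset C.
\]
Isomorphisms of $\Com(A)$ preserve this relation. If it holds, $E$ is also normal in every commutant between $E$ and $C$. We shall use two more properties.

(N1) \emph{If $[C,E]\subset E$, then $E$ is normal in $C$.} For if $d\in Z(F\cap E)$ is self-adjoint and $c\in F$, then $[c,d]\in F\cap E$ commutes with $d$, and (F4) applies.

(N2) \emph{If $E$ is normal in $C$, and $d\in E\sa$ and $c\in C\sa$ do not commute, then some self-adjoint $b\in\{c,d\}''\cap E$ does not commute with $d$.} This is the definition with $F=\{c,d\}''$.

\begin{lemma}\label{L:simple}
Let $N\in L(A)$. If $E\subset C_N$ is a noncommutative commutant which is normal in $C_N$, then $E=C_N$.
\end{lemma}

\begin{proof}
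Put $E_0=E\cap\her N$, so that $E=\C1+E_0$. We first prove:
\begin{itemize}
\item[$(*)$] if $k\in E_0$ and $l\in\her N$ are nonzero, positive and orthogonal, then $E_0\cap lAk\ne0$.
\end{itemize}
Take $d,k_1$ for $k$ and $\tilde d,l_1$ for $l$ as in (F2). Choose $z$ with $v=l_1zk_1\ne0$, and put $c=v+v^*\in\her N$. Then $[c,d]=v-v^*\ne0$, while $y=d+\tilde d$ commutes with both $c$ and $d$. By (N2) some self-adjoint $b\in E$ commutes with $y$ but not with $d$. Since $yd=d^2$, the element $t=[b,d]d\in E$ satisfies
\[
t=byd-dbd=(y-d)bd=\tilde d\,b\,d\in lAk.
\]
So $t\in E_0$. If $t=0$, taking adjoints gives $d[b,d]=0$ as well, and then $[b,d]=0$ by (F4). Hence $t\ne0$, and $(*)$ is proved.

Since $E_0$ is noncommutative, it contains two orthogonal nonzero positive elements. By (F2) it contains nonzero positive contractions $f_1,f_2,k_1,k_2$ with $f_1f_2=0$ and $f_jk_j=k_j$. Let $e\in E'$ be self-adjoint. We shall show that $e$ is constant on $N$.

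Suppose first that $e$ is not constant on $E_0$. By (F3) there are real functions $g_1,g_2$ with $g_1g_2=0$ and $g_i(e)E_0\ne0$. Fix $i$ and choose $a\in E_0$ with $z=g_i(e)a=ag_i(e)\ne0$. As $f_1f_2=0$, we have $w=(1-f_j)z\ne0$ for some $j$. Now $w\in N\cap g_i(e)A$ and $k_jw=0$. Applying $(*)$ to $k_j$ and $ww^*$, we find a nonzero $t_i\in E_0\cap g_i(e)A$. The elements $t_1t_1^*$ and $t_2t_2^*$ of $E_0$ are orthogonal, so $(*)$ yields a nonzero $t\in E_0\cap g_2(e)Ag_1(e)$. But $t$ commutes with $e$, so $g_2(e)t=tg_2(e)=0$. Together with $t\in g_2(e)A$ this gives $t=0$, a contradiction.

After subtracting a scalar we may therefore assume $eE_0=0$. Suppose that $ez\ne0$ for some $z\in N$. Then $y=(1-f_1)z\in N$ satisfies $ey=ez\ne0$ and $k_1y=0$. By Lemma~\ref{L:local}(ii), applied to $e^2$, there is $0\ne w\in yA$ such that multiplication by $e$ is injective on $wA$. But $(*)$, applied to $k_1$ and $ww^*$, gives a nonzero element of $E_0\cap wA$, and $e$ annihilates it. Hence $eN=0$.

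We have shown that $E'\subset C_N'$. Taking commutants, $C_N\subset E$.
\end{proof}

Let $\cN(A)$ be the set of large annihilators of the form $\bigcap_{x\in X}\ker x$, where $X$ is a commuting set of self-adjoint elements.

\begin{proposition}\label{P:char}
A commutant $D$ equals $C_N$ for some $N\in\cN(A)$ if and only if
\begin{itemize}
\item[(a)] $D$ is noncommutative;
\item[(b)] no noncommutative commutant properly contained in $D$ is normal in $D$;
\item[(c)] $D$ is contained and normal in some commutant $C$ with $C'\subset C$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=\bigcap_{x\in X}\ker x\in\cN(A)$ and $D=C_N$. Then (a) is clear, and (b) is Lemma~\ref{L:simple}. The commutant $C=X'$ contains $C'$ and $C_N$, and $CN\subset N$. So $[C,C_N]\subset C_N$, and (c) follows from (N1).

Conversely, assume (a)--(c). Let $I\ne0$ be the closed ideal of $D$ generated by the commutators. The algebra $I$ has no characters, since a character of $I$ would extend to one of $D$. Hence every nonzero closed ideal of $I$ is noncommutative.

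We claim that $I$ is prime. Suppose that $I_1,I_2$ are nonzero closed ideals of $I$ with $I_1I_2=0$. They are also ideals of $D$. The commutant $E=D\cap I_2'$ contains $I_1$ but not $I_2$, and $[D,E]\subset E$ by the Jacobi identity. In view of (N1) this contradicts (b).

Next we show that every self-adjoint $x\in C'$ is constant on $I$. If not, (F3) provides real continuous functions $q_1,q_2,r_1,r_2$ of $x$ with
\[
r_1+r_2=1,\qquad q_ir_i=0,\qquad q_iI\ne0\qquad(i=1,2).
\]
They lie in $C'\subset C$, and they commute with $D$. Fix $i$. As $q_iI\ne0$, there are $c_0,d\in D\sa$ with $q_i[c_0,d]\ne0$. So $c=q_ic_0\in C\sa$ does not commute with $d$. By (c) and (N2), some $b\in\{c,d\}''\cap D$ does not commute with $d$. The element $r_id$ commutes with $c$ and $d$, hence with $b$. This means that $r_i[b,d]=0$. Thus $I_i=\{w\in I:r_iw=0\}$ is a nonzero closed ideal of $I$. But $I_1\cap I_2=0$, contrary to the primeness of $I$.

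Let $\lam_x$ be the value of $x$ on $I$, and put $N=\bigcap\ker(x-\lam_x)$, where $x$ runs over the self-adjoint part of the commutative algebra $C'$. Then $I\subset\her N$, so $N\in\cN(A)$. As in the first paragraph, $C_N\subset C$ and $[C,C_N]\subset C_N$. The commutant $D\cap C_N$ contains $I$ and is normal in $D$ by (N1). So $D\subset C_N$ by (b). By (c), $D$ is normal in $C_N$, and Lemma~\ref{L:simple} gives $D=C_N$.
\end{proof}

Let $\cP(A)$ consist of $\cN(A)$ and the annihilators $pA$ with $p$ a minimal projection. It contains every nonzero $\ker x$ with $x\in A\sa$. The map $N\mapsto C_N$ is injective on $\cP(A)\cup\{0\}$. This follows from Lemma~\ref{L:CN}(ii) and the fact that $p$ and $1-p$ cannot both be minimal.

An \emph{orthoisomorphism} $\theta:L(A)\to L(B)$ is a bijection which preserves inclusion in both directions and satisfies $\theta(N^\perp)=(\theta N)^\perp$. Two annihilators are \emph{separated} if some self-adjoint $h$ is equal to $1$ on the first and to $0$ on the second. By functional calculus one may take $0\le h\le1$.

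\begin{lemma}\label{L:theta}
Let $\Theta:\Com(A)\to\Com(B)$ be an isomorphism. There is an orthoisomorphism $\theta:L(A)\to L(B)$ with the following properties.

\textup{(i)} $\theta$ maps $\cP(A)$ onto $\cP(B)$, and $\Theta(C_N)=C_{\theta N}$ for $N\in\cP(A)$.

\textup{(ii)} Let $x\in A\sa$, $N=\ker x\ne0$ and $D=\Theta(\{x\}'')$. Then each $b\in D\sa$ is equal to a constant $\lam_b$ on $\theta N$, and $\theta N=\bigcap_{b\in D\sa}\ker(b-\lam_b)$.

\textup{(iii)} $\theta$ and $\theta^{-1}$ map separated pairs to separated pairs.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:char} and Lemma~\ref{L:CN}(ii), the formula $\Theta(C_N)=C_{\theta N}$ defines an order isomorphism $\theta:\cN(A)\to\cN(B)$.

We now add the minimal projections. Let $M\in\cN(A)$, and suppose that $\her M$ contains three orthogonal nonzero positive elements. Take $d_1,d_2$ for the first two as in (F2). Then $\ker(1-d_1-d_2)$ is a member of $\cN(A)$ properly contained in $M$. So, by (F1), the minimal members of $\cN(A)$ are exactly the annihilators $qA$, where $q$ is a projection with $qAq\cong M_2(\C)$. By primeness every minimal projection lies under such a $q$.

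For each projection $r$, the algebra $\C1+\C r=C_{rA}\cap C_{(1-r)A}$ is a commutant. So the atoms of $\Com(A)$ contained in $C_{qA}\cong M_2(\C)\oplus\C$ are its centre and the algebras $C_{pA}$ with $p\le q$ minimal. Thus the algebras $C_{pA}$ are exactly the atoms which lie in $C_M$, but not in $Z(C_M)$, for some minimal $M\in\cN(A)$. It follows that $\theta$ extends to a bijection $\cP(A)\to\cP(B)$ satisfying (i).

Two distinct members $M,N$ of $\cP(A)$ are orthogonal if and only if $C_M\subset C_N'$. If one of them is large, this follows from Lemma~\ref{L:CN}. Otherwise it says that distinct minimal projections commute only when they are orthogonal. Hence $\theta$ preserves orthogonality in both directions.

For every $N\in L(A)$ we have
\[
N^\perp=\Bigl(\bigcup\{M\in\cP(A):M\subset N\}\Bigr)^\perp .
\]
Indeed, if $z^*y\ne0$ for some $y\in N$, then Lemma~\ref{L:local}, with $x=zz^*$, gives a member of $\cP(A)$ inside $yA$ which is not orthogonal to $z$. Consequently $N\mapsto\{M\in\cP(A):M\subset N\}$ identifies $L(A)$ with the ortholattice of those subsets of $\cP(A)$ which equal their double orthogonal complement in $\cP(A)$. So $\theta$ extends to an orthoisomorphism $L(A)\to L(B)$.

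(ii) The algebra $D$ is commutative. From $\{x\}''\subset C_N'$ we get $D\subset C_{\theta N}'$, so the constants $\lam_b$ exist. The annihilator $M=\bigcap\ker(b-\lam_b)$ contains $\theta N$. If $M$ is not large, it is minimal, and so equals $\theta N$. If it is large, then $M\in\cN(B)$ and $D\subset C_M'$. Therefore $x$ is constant on $\theta^{-1}M\supset N$. This constant is $0$, whence $\theta^{-1}M=N$.

(iii) A pair with a zero member is always separated. So it suffices to treat $N_0=\ker h$ and $N_1=\ker(h-1)$ when both are nonzero. Apply (ii) to $h$ and to $h-1$, for which $D$ is the same. As $\theta N_0\ne\theta N_1$, some $b\in D\sa$ has different constant values on $\theta N_0$ and $\theta N_1$. An affine function of $b$ separates them. The same argument applies to $\theta^{-1}$.
\end{proof}

This finishes the first part. The next two lemmas supply approximate copies of finite configurations of vectors whose inner products are exactly scalar.

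Let $A$ act irreducibly, not necessarily faithfully, on a Hilbert space $\cH$. Fix a unit vector $\xi\in\cH$ and put $\omega(a)=\la a\xi,\xi\ra$. A \emph{neighbourhood} is a hereditary $C^*$-subalgebra $H$ of $A$ containing a positive contraction which fixes $\xi$. We write $a\equiv\lam$ on $H$ if $H(a-\lam)H=0$. This relation passes to smaller neighbourhoods and forces $\lam=\omega(a)$. Part (i) below is a form of excision \cite{AAP}.

\begin{lemma}\label{L:excise}
Let $H$ be a neighbourhood.

\textup{(i)} Given a finite set $G\subset A$ and $\eps>0$, there are a positive contraction $k\in H$ and a neighbourhood $H_1\subset H$ such that $kd=dk=d$ for $d\in H_1$, and $\|k(a-\omega(a))k\|\le\eps$ for $a\in G$.

\textup{(ii)} If $\|u\xi\|=1$, there is $e\in uA$ with $e\xi=u\xi$ and $e^*e\equiv1$ on a neighbourhood contained in $H$.
\end{lemma}

\begin{proof}
Let $k_0\in H$ be a positive contraction fixing $\xi$.

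(i) Let $a\in G$ and $a_0=a-\omega(a)$. By transitivity there is $b\in A\sa$ with $b\xi=\xi$ and $ba_0\xi=0$. Then $a_0=l+m^*$, where $l=ba_0$ and $m=a_0^*(1-b)$ annihilate $\xi$. Let $l_1,\dots,l_n$ be all the elements $l,m$ so obtained, and put
\[
s=k_0\Bigl(1-\sum l_i^*l_i\Bigr)k_0\in H.
\]
Then $s\le1$ and $s\xi=\xi$. For $0<\delta<1$ let $k=f(s)$, where $0\le f\le1$, $f=0$ on $(-\infty,1-\delta]$ and $f=1$ on $[1-\delta/2,1]$. Let $H_1$ be the hereditary subalgebra generated by $(s-1+\delta/2)_+$. We have $k(1-s)k\le\delta$ and $1-s=1-k_0^2+\sum k_0l_i^*l_ik_0$. So $\|(1-k_0)k\|$ and $\|l_ik_0k\|$ are at most $\sqrt\delta$. Hence $\|l_ik\|\le(1+\|l_i\|)\sqrt\delta$, and a small $\delta$ will do.

(ii) As $u^*u\xi-\xi$ is orthogonal to $\xi$, there is $b\in A\sa$ with $b\xi=\xi=bu^*u\xi$. The positive element $t=k_0bu^*ubk_0\in H$ fixes $\xi$. Put $e=ubk_0\max(t,\frac12)^{-1/2}$. Then $e\xi=u\xi$, and $e^*e=\min(2t,1)$ acts as $1$ on the neighbourhood generated by $(t-\frac12)_+$.
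\end{proof}

\begin{lemma}\label{L:gram}
Suppose that $\dim\cH\ge3$ and that $x_1\xi,x_2\xi$ are linearly independent. Put $\Gamma=(\omega(x_i^*x_j))_{i,j}$, and let $\gamma\in\C^2$ be a column with $\gamma^*\Gamma^{-1}\gamma<1$. Then for every neighbourhood $H$ there are $z\in A$ and a neighbourhood contained in $H$ on which
\[
x_1^*z\equiv\gamma_1,\qquad x_2^*z\equiv\gamma_2,\qquad z^*z\equiv1.
\]
\end{lemma}

\begin{proof}
Let $X$ be the row $(x_1,x_2)$. Take $k$ and $H_1$ from Lemma~\ref{L:excise}(i), with the elements $x_i^*x_j$ in $G$ and $\eps$ small. Then
\[
S=\Gamma+k(X^*X-\Gamma)k\in M_2(A)
\]
is positive, invertible, and as close to $\Gamma$ as we wish. We have $kX^*Xk=S-\Gamma(1-k^2)$. So the row $W=XkS^{-1}$ satisfies
\begin{equation}\label{E:dual}
dX^*W=d\cdot1_2\quad(d\in H_1),\qquad W^*W\le S^{-1}.
\end{equation}
We use this construction twice.

Choose $u_0\in A$ such that $u_0\xi$ is a unit vector orthogonal to $x_1\xi$ and $x_2\xi$. Carry out the construction in $H$, including in $G$ the elements $x_i^*u_0$, on which $\omega$ vanishes. Put
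\[
u=u_0k-W(kX^*u_0k).
\]
By \eqref{E:dual}, $H_1X^*u=0$. Moreover $u\xi\ne0$ if $\eps$ is small, because $k\xi=\xi$ and $W$ stays bounded. By Lemma~\ref{L:excise}(ii) there are $e\in uA$ and a neighbourhood $H_2\subset H_1$ with $e^*e\equiv1$ on $H_2$. Also $H_2X^*e=0$.

Now carry out the construction in $H_2$. Denote the new objects by $k\in H_2$, $H_3$, $S$, $W$, and arrange that $\gamma^*S^{-1}\gamma\le1$. Put $z_0=W\gamma$. Then $z_0^*z_0\le1$ by \eqref{E:dual}, and $z_0^*e=\gamma^*S^{-1}kX^*e=0$. Let
\[
b=\bigl(k(1-z_0^*z_0)k\bigr)^{1/2}\in H_2,\qquad z=z_0+eb.
\]
For $d\in H_3$ we have $dX^*z=d\gamma$. Finally, $z^*z=z_0^*z_0+b^2\equiv1$ on $H_3$.
\end{proof}

From now on fix faithful unital representations of $A$ and $B$. For an annihilator $N$, let $P_N$ be the projection onto the closed span of the ranges of the elements of $N$. It is the strong limit of an increasing approximate unit of $\her N$. Hence
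\begin{equation}\label{E:angle}
\|P_KP_N\|=\sup\{\|x^*y\|:x\in K,\ y\in N,\ \|x\|,\|y\|\le1\}.
\end{equation}

\begin{lemma}\label{L:angle}
Let $\theta:L(A)\to L(B)$ be an orthoisomorphism such that $\theta$ and $\theta^{-1}$ preserve separated pairs. Then
\[
\|P_{\theta K}P_{\theta N}\|=\|P_KP_N\|\qquad(K,N\in L(A)).
\]
\end{lemma}

\begin{proof}
We first consider a special configuration. Suppose that $k$ is a positive contraction with $D=\ker(1-k)\ne0$, and that $e_1,e_2,e_3\in A$ satisfy
\begin{equation}\label{E:frame}
e_i^*e_j=\delta_{ij}k^2.
\end{equation}
For a subspace $V\subset\C^3$ put
\[
R_V=\Bigl\{\sum e_id_i:(d_1,d_2,d_3)\in V\ot D\Bigr\}.
\]
An element $y$ lies in $R_V$ if and only if $y=\sum e_ie_i^*y$ and $(e_i^*y)_i\in V\ot D$. These are conditions of the form $cy=0$, so $R_V\in L(A)$.

Let $V\perp W$. Then $R_{V+W}$ is the orthogonal sum of $R_V$ and $R_W$. These two annihilators are separated by $\sum Q_{ij}e_ie_j^*$, where $(Q_{ij})$ is the projection onto $V$. So some $h\in B\sa$ is $1$ on $\theta R_V$ and $0$ on $\theta R_W$. Put
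\[
R=\theta R_{V+W}=(\theta R_V\cup\theta R_W)^{\perp\perp}.
\]
We have $hR^\perp\subset R^\perp$, and hence $hR\subset R$. For $y\in R$ it follows that $hy\in R\cap(\theta R_W)^\perp=\theta R_V$, and likewise $(1-h)y\in\theta R_W$. Therefore
\[
P_{\theta R_{V+W}}=P_{\theta R_V}+P_{\theta R_W}.
\]
Let $v\in\C^3$ be a unit vector, and let $\zeta$ be a unit vector in the range of $P_{\theta R_{\C v}}$. Then $V\mapsto\|P_{\theta R_V}\zeta\|^2$ is a probability measure on the subspaces of $\C^3$ which takes the value $1$ at $\C v$. By Gleason's theorem,
\begin{equation}\label{E:gleason}
\|P_{\theta R_{\C w}}\zeta\|=|\la v,w\ra|\qquad(w\in\C^3,\ \|w\|=1).
\end{equation}

Next, the irreducible representations of $A$ of dimension at least three separate its points. To see this, let $I$ be the intersection of their kernels and suppose $I\ne0$. If $I$ were $\C$ or $M_2(\C)$, it would be a direct summand, and so equal to $A$. By (F1), $I$ therefore contains three orthogonal nonzero positive elements $h_1,h_2,h_3$. Some product $h_1zh_2z'h_3$ is nonzero. An irreducible representation which does not annihilate it has dimension at least three, a contradiction.

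Now let $0<t<\|P_KP_N\|$. By symmetry it suffices to show that $\|P_{\theta K}P_{\theta N}\|>t$. By \eqref{E:angle} there are an irreducible representation on a space $\cH$ with $\dim\cH\ge3$ and unit vectors $\eta_0\in K\cH$, $\eta_4\in N\cH$ with $\la\eta_0,\eta_4\ra>t$. Let $\nu$ be a unit vector orthogonal to both, and put $\eta_2=\cos\eps\,\eta_0+\sin\eps\,\nu$. For small $\eps>0$ we have
\[
\la\eta_0,\eta_2\ra=\cos\alpha_1,\qquad\la\eta_2,\eta_4\ra=\cos\alpha_2,
\]
where $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<\arccos t$. Choose $\beta_1=\beta_2>\alpha_1/2$ and $\beta_3=\beta_4>\alpha_2/2$ with $\sum\beta_j<\arccos t$.

Fix a unit vector $\xi\in\cH$. Each step below is carried out inside the neighbourhood produced by the preceding one. By transitivity and Lemma~\ref{L:excise}(ii) there are $z_0\in K$, $z_2\in A$ and $z_4\in N$ with $z_j\xi=\eta_j$ and $z_j^*z_j\equiv1$. For the pair $z_0,z_2$ and $\gamma=(\cos\beta_1,\cos\beta_1)$ we have
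\[
\gamma^*\Gamma^{-1}\gamma=\frac{\cos^2\beta_1}{\cos^2(\alpha_1/2)}<1,
\]
and similarly for the pair $z_2,z_4$. So Lemma~\ref{L:gram} provides $z_1$ and $z_3$ such that
\[
z_j^*z_j\equiv1\quad(0\le j\le4),\qquad z_{j-1}^*z_j\equiv\cos\beta_j\quad(1\le j\le4).
\]
In particular $z_{j-1}\xi$ and $z_j\xi$ are linearly independent. Four more applications of Lemma~\ref{L:gram}, with $\gamma=0$, give elements $f_j$ with $z_{j-1}^*f_j\equiv0$, $z_j^*f_j\equiv0$ and $f_j^*f_j\equiv1$. All these relations hold on one neighbourhood $H$.

Choose a positive contraction $k\in H$ with $D=\ker(1-k)\ne0$, and put $Z_j=z_jD$. For $1\le j\le4$ the triple
\[
z_{j-1}k,\qquad\frac{z_j-\cos\beta_j\,z_{j-1}}{\sin\beta_j}\,k,\qquad f_jk
\]
satisfies \eqref{E:frame}. For this triple, $Z_{j-1}=R_{\C(1,0,0)}$ and $Z_j=R_{\C(\cos\beta_j,\sin\beta_j,0)}$. Start with a unit vector $\zeta_0$ in the range of $P_{\theta Z_0}$, and define $\zeta_j=P_{\theta Z_j}\zeta_{j-1}/\cos\beta_j$. By \eqref{E:gleason} these are unit vectors, and $\la\zeta_{j-1},\zeta_j\ra=\cos\beta_j$. The triangle inequality for angles gives
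\[
\operatorname{Re}\la\zeta_0,\zeta_4\ra\ge\cos\sum\beta_j>t.
\]
Since $Z_0\subset K$ and $Z_4\subset N$, we obtain $\|P_{\theta K}P_{\theta N}\|>t$.
\end{proof}

For $a\in A\sa$ put $K_t(a)=\ker(a-t)_-$. The projection $P_{K_t(a)}$ lies between the spectral projections of $a$ for $(t,\infty)$ and $[t,\infty)$. Hence, if $0\le a\le1$,
\begin{equation}\label{E:riemann}
\Bigl\|a-\frac1n\sum_{j=1}^nP_{K_{j/n}(a)}\Bigr\|\le\frac1n.
\end{equation}

\begin{lemma}\label{L:J}
Let $\theta$ be as in Lemma~\ref{L:angle}. There is a *-isomorphism or *-antiisomorphism $J:A\to B$ such that $\theta(\ker a)=\ker J(a)$ for all $a\in A\sa$.
\end{lemma}

\begin{proof}
In this proof $N,N_1,N_2$ denote nonzero annihilators. For a self-adjoint operator $x$, let $u_N(x)$ and $l_N(x)$ be the supremum and the infimum of $\la x\zeta,\zeta\ra$ over the unit vectors $\zeta$ in the range of $P_N$. Then $u_N(P_K)=\|P_KP_N\|^2$.

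Let $\Lambda$ be the convex cone generated by $A\sa$ and the projections $P_K$. We claim:
\begin{itemize}
\item[$(**)$] if $x\in\Lambda$ and $t<u_N(x)$, there is $N_1\subset N$ with $l_{N_1}(x)\ge t$.
\end{itemize}
Indeed, $x$ is the strong limit of an increasing net in $A\sa$. So there is $a\in A\sa$ with $a\le x$ and $u_N(a)>t$. Then $y^*(a-t)y\not\le0$ for some $y\in N$, and Lemma~\ref{L:local} provides $N_1$.

It follows that for $x_1,\dots,x_m\in\Lambda$,
\begin{equation}\label{E:sum}
u_N\Bigl(\sum x_i\Bigr)=\sup_{N_1\subset N}\ \inf_{N_2\subset N_1}\ \sum u_{N_2}(x_i).
\end{equation}
For the inequality $\le$, apply $(**)$ to $\sum x_i$, and note that $\sum u_{N_2}(x_i)\ge l_{N_1}(\sum x_i)$ whenever $N_2\subset N_1$. For the reverse inequality, let $N_1\subset N$ and $\eps>0$. Using $(**)$ $m$ times, we find $N_2\subset N_1$ with $u_{N_2}(x_i)\le l_{N_2}(x_i)+\eps$ for all $i$. Then $\sum u_{N_2}(x_i)\le u_N(\sum x_i)+m\eps$.

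We now show that for each $a\in A\sa$ there is a unique $J(a)\in B\sa$ with
\begin{equation}\label{E:J}
u_{\theta N}(J(a))=u_N(a)\qquad\text{for all }N.
\end{equation}
For uniqueness, suppose that $b_1-b_2\not\le0$. By $(**)$ there is a nonzero $M\in L(B)$ with $l_M(b_1-b_2)>0$, and then $u_M(b_1)>u_M(b_2)$.

For existence we may assume $0\le a\le1$. Write $K_t=K_t(a)$ and $Q_t=P_{\theta K_t}$. The projections $Q_t$ decrease with $t$, so the sums $S_n=\frac1n\sum_{j=1}^nQ_{j/n}$ converge in norm to an operator $b$. By \eqref{E:sum} and Lemma~\ref{L:angle},
\[
u_{\theta N}(S_n)=u_N\Bigl(\frac1n\sum_{j=1}^nP_{K_{j/n}}\Bigr).
\]
So \eqref{E:riemann} gives $u_{\theta N}(b)=u_N(a)$.

It remains to see that $b\in B$. Let $s<t$ and $L_s=\ker(a-s)_+$. A continuous function of $a$ separates $K_t$ from $L_s$. So there is $h\in B$, $0\le h\le1$, which is $1$ on $\theta K_t$ and $0$ on $\theta L_s$. Since $(a-s)_-\in L_s$, we have $L_s^\perp\subset K_s$. Hence $h\in(\theta L_s)^\perp\subset\theta K_s$, and so
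\[
Q_t\le h\le Q_s.
\]
Let $h_j$ be such an element for $s=(j-1)/n$ and $t=j/n$. Then $S_n\le\frac1n\sum h_j\le S_n+\frac1n$. Thus $b$ is a norm limit of elements of $B$.

The same construction for $\theta^{-1}$ gives an inverse of $J$. By \eqref{E:sum} and \eqref{E:J}, $J$ is additive. It is also positively homogeneous and unital, and $a\le0$ if and only if $J(a)\le0$, as we see by taking $N=A$. So the complex linear extension of $J$ is a unital order isomorphism. By the quoted theorems of Kadison and Herstein, it is a *-isomorphism or a *-antiisomorphism. Finally, $N\subset\ker a$ if and only if $u_N(a^2)=0$. Hence \eqref{E:J} gives $\theta(\ker a)=\ker J(a)$.
\end{proof}

\begin{proposition}\label{P:main}
For every isomorphism $\Theta:\Com(A)\to\Com(B)$ there is a unique *-isomorphism or *-antiisomorphism $J:A\to B$ such that $\Theta(C)=J(C)$ for all $C\in\Com(A)$.
\end{proposition}

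\begin{proof}
Take $\theta$ from Lemma~\ref{L:theta} and $J$ from Lemma~\ref{L:J}. Let $a\in A$ with $0\le a\le1$, and let $c\in\Theta(\{a\}')$ be self-adjoint. Fix $t$ and put $x=(a-t)_-$, so that
\[
\theta(\ker x)=\ker J(x)=K_t(J(a)).
\]
Since $\{a\}'\subset\{x\}'$, the element $c$ commutes with $D=\Theta(\{x\}'')$. If $\ker x\ne0$, then $K_t(J(a))$ is a joint eigenspace of $D$ by Lemma~\ref{L:theta}(ii), so $c$ leaves it invariant. In every case $c$ commutes with $P_{K_t(J(a))}$. By \eqref{E:riemann}, $c$ commutes with $J(a)$.

Thus $\Theta(\{a\}')\subset\{J(a)\}'$. The same argument for $\Theta^{-1}$, $\theta^{-1}$, $J^{-1}$ and the element $J(a)$ gives the reverse inclusion. Every commutant is an intersection of such sets $\{a\}'$. Hence $\Theta(C)=J(C)$ for all $C$.

Suppose that $J_1$ has the same properties as $J$, and let $x\in A\sa$. The self-adjoint part of $\her(\ker x)$ is $\{y\in A\sa:xy=0\}$. Therefore
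\[
C_{\ker J_1(x)}=J_1(C_{\ker x})=J(C_{\ker x})=C_{\ker J(x)},
\]
and so $\ker J_1(x)=\ker J(x)$. In particular $K_t(J_1(a))=K_t(J(a))$ for all $a$ and $t$. Now \eqref{E:riemann} yields $J_1=J$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We drop the standing assumption on $A$ and $B$. The algebras $\tilde A$ and $\tilde B$ are unital and prime.

Call a family $(s_i)_{i\in I}$ of normal elements of $\tilde A$ \emph{ample} if every commutant $C$ is the double commutant of the set of those $s_i$ which lie in $C$. Each of the four sets named in the Theorem is ample. Indeed, a commutant is a unital $C^*$-subalgebra, and it is spanned by $1$ and its intersection with any one of these sets. It therefore suffices to prove the following statement.

\emph{Let $(s_i)_{i\in I}$ and $(t_i)_{i\in I}$ be ample families in $\tilde A$ and $\tilde B$ such that $s_i,s_j$ commute if and only if $t_i,t_j$ do. If $A\not\cong M_2(\C)$, there is a unique *-isomorphism or *-antiisomorphism $J:\tilde A\to\tilde B$ with $\{t_i\}'=\{J(s_i)\}'$ for all $i$.}

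For $Y\subset I$ let $Y^c$ be the set of those $i$ for which $s_i$ commutes with all $s_j$, $j\in Y$. By Fuglede's theorem, $Y^c=\{i:s_i\in\{s_j:j\in Y\}'\}$. By ampleness, the map $C\mapsto\{i:s_i\in C\}$ is an order isomorphism of $\Com(\tilde A)$ onto the family of all sets $Y^c$, and it turns $'$ into ${}^c$. The same operation ${}^c$ arises from $(t_i)$. So there is an isomorphism $\Theta:\Com(\tilde A)\to\Com(\tilde B)$ with $\Theta(\{s_i\}')=\{t_i\}'$.

The set $\Com(\tilde A)$ is a singleton exactly when $\tilde A\cong\C$, and that case is trivial. All proper commutants in $M_2(\C)$ are commutative. In a unital prime algebra other than $\C$ and $M_2(\C)$, (F1) gives a large annihilator $N$ with $N^\perp\ne0$, and $C_N$ is then a proper noncommutative commutant. Consequently
\begin{equation}\label{E:M2}
\tilde A\cong M_2(\C)\iff\tilde B\cong M_2(\C).
\end{equation}
So in the remaining case Proposition~\ref{P:main} applies, and it provides $J$. Any map with the required properties agrees with $\Theta$ on the commutants $\{s_i\}'$. It therefore agrees with $\Theta$ on their intersections, which exhaust $\Com(\tilde A)$. Thus $J$ is unique.
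\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:simple}]
A *-isomorphism or *-antiisomorphism restricts to a bijection satisfying \eqref{E:comm}. Conversely, given such a bijection, the Theorem and \eqref{E:M2} show that $\tilde A$ and $\tilde B$ are *-isomorphic or *-antiisomorphic. This settles the unital case. A simple algebra $A$ is the smallest nonzero closed ideal of $\tilde A$, which settles the simple case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:module}]
The module $\cE$ is full, and $\cK(\cE)$ is Morita equivalent to $A$, hence simple. It is the smallest nonzero closed ideal of its unitization and of its multiplier algebra $\cB(\cE)$, so these algebras are prime. The same holds for $\cF$. In case (a) we apply the Theorem to $\cB(\cE)$ and $\cB(\cF)$.

In case (b), every positive $k\in\cK(\cE)$ has the form $x\od x$. To see this, recall that $\cK(\cE)$ has an approximate unit of positive contractions $v$ which are finite sums of operators $y\od y$. Then $k^{1/2}vk^{1/2}$ is again such a sum, and $k-k^{1/2}vk^{1/2}$ is positive and arbitrarily small. Iterating, we write $k=\sum x_n\od x_n$ with convergence in norm. As $A$ is stable, its multiplier algebra contains a sequence of isometries $w_n$ with orthogonal ranges. The series $x=\sum x_nw_n^*$ converges, and $x\od x=k$. The same applies to $\cF$. So $(x\od x)_{x\in\cE}$ and $(Tx\od Tx)_{x\in\cE}$ are ample families for $\cK(\cE)$ and $\cK(\cF)$, and we apply the statement proved above.

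In both cases the resulting map $J$ carries $\cK(\cE)$ onto $\cK(\cF)$. If it is an antiisomorphism, then $S\mapsto J(S^*)$ is a *-isomorphism of the corresponding algebra of the conjugate module, and it agrees with $J$ on self-adjoint operators. So we may assume that $J$ is a *-isomorphism. Through $J$, the module $\cF$ becomes a $\cK(\cE)$--$B$ imprimitivity bimodule. Let $\cE^*$ be the dual bimodule of $\cE$, and put $X=\cE^*\ot_{\cK(\cE)}\cF$. This is an $A$--$B$ imprimitivity bimodule, and
\[
U(x\ot y^*\ot f)=J(x\od y)f
\]
defines a unitary $\cE\ot_AX\to\cF$ (see \cite[Chapter 3]{RW}). Since $J(Sx\od y)=J(S)J(x\od y)$, we have $U(S\ot1)U^*=J(S)$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{AM} P. Ara and M. Mathieu, \emph{Local Multipliers of $C^*$-Algebras}, Springer, 2003.

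\bibitem{BG1} D. Baki\'c and B. Gulja\v s, \emph{Wigner's theorem in Hilbert $C^*$-modules over $C^*$-algebras of compact operators}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2343--2349.

\bibitem{BG2} D. Baki\'c and B. Gulja\v s, \emph{Wigner's theorem in a class of Hilbert $C^*$-modules}, J. Math. Phys. \textbf{44} (2003), 2186--2191.

\bibitem{Bic} T. Bice, \emph{Annihilators and type decomposition in $C^*$-algebras}, arXiv:1310.4639.

\bibitem{Bre} M. Bre\v sar, \emph{Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings}, Trans. Amer. Math. Soc. \textbf{335} (1993), 525--546.

\bibitem{BM} M. Bre\v sar and C. R. Miers, \emph{Commutativity preserving mappings of von Neumann algebras}, Canad. J. Math. \textbf{45} (1993), 695--708.

\bibitem{DN} C. Ding and C.-K. Ng, \emph{Ortho-sets and Gelfand spectra}, arXiv:2106.01697.

\bibitem{DH} A. D\"oring and J. Harding, \emph{Abelian subalgebras and the Jordan structure of a von Neumann algebra}, Houston J. Math. \textbf{42} (2016), 559--568.

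\bibitem{Dye} H. A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. \textbf{61} (1955), 73--89.

\bibitem{Gle} A. M. Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem{Ham1} J. Hamhalter, \emph{Isomorphisms of ordered structures of abelian $C^*$-subalgebras of $C^*$-algebras}, J. Math. Anal. Appl. \textbf{383} (2011), 391--399.

\bibitem{Ham2} J. Hamhalter, \emph{Dye's theorem and Gleason's theorem for $AW^*$-algebras}, J. Math. Anal. Appl. \textbf{422} (2015), 1103--1115.

\bibitem{Her} I. N. Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc. \textbf{81} (1956), 331--341.

\bibitem{Kad} R. V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants for operator algebras}, Ann. of Math. \textbf{56} (1952), 494--503.

\bibitem{Mol} L. Moln\'ar, \emph{A generalization of Wigner's unitary-antiunitary theorem to Hilbert modules}, J. Math. Phys. \textbf{40} (1999), 5544--5554.

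\bibitem{MS} L. Moln\'ar and P. \v Semrl, \emph{Nonlinear commutativity preserving maps on self-adjoint operators}, Q. J. Math. \textbf{56} (2005), 589--595.

\bibitem{Ped} G. K. Pedersen, \emph{$C^*$-Algebras and their Automorphism Groups}, Academic Press, 1979.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita Equivalence and Continuous-Trace $C^*$-Algebras}, Amer. Math. Soc., 1998.

\bibitem{Rub} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem{Uhl} U. Uhlhorn, \emph{Representation of symmetry transformations in quantum mechanics}, Ark. Fys. \textbf{23} (1963), 307--340.

\end{thebibliography}

\end{document}
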